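\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\smallskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Om}{\overline{\Omega}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\newcommand{\rmax}{\operatorname{rmax}}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}

\title[Mergelyan Approximation and $s$-H-Convexity]{Mergelyan Approximation of H\"older Functions and $s$-H-Convexity in $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32E30, 32T99. Secondary 32F10, 32U20, 32W05.}
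\keywords{$s$-H-convexity, Mergelyan property, Stein neighborhood basis, Gleason's problem.}

\begin{abstract}
Let $\Omega\subseteq\C^3$ be a bounded pseudoconvex domain with boundary of class $\mathcal{C}^\infty$ whose closure is $s$-H-convex for some $s\geq1$. We show that every holomorphic function on $\Omega$ which is H\"older continuous with \emph{any} positive exponent is a uniform limit of functions holomorphic near $\Om$. Nothing is assumed about the type of the boundary or about the set of weakly pseudoconvex points.
\end{abstract}

\maketitle

\section{Introduction}

A bounded domain $\Omega\subseteq\C^n$ has the Mergelyan property if $\mathcal{O}(\Om)$ is uniformly dense in $\mathcal{C}(\Om)\cap\mathcal{O}(\Omega)$. Strictly pseudoconvex domains have this property, by theorems of G.~Henkin, N.~Kerzman and I.~Lieb (see \cite{FFW}), while the worm domains of K.~Diederich and J.~E.~Forn{\ae}ss \cite{DF1} show that smooth pseudoconvex domains need not have it. It is an old question whether a Stein neighborhood basis for the closure of a smooth domain is sufficient \cite[Section~15]{Le}. J.~E.~Forn{\ae}ss, F.~Forstneri\v{c} and E.~F.~Wold \cite{FFW} list this as open even under quantitative assumptions on the neighborhoods, such as uniform H-convexity.

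One quantitative assumption of this kind is due to J.~Chaumat and A.-M.~Chollet \cite{CC}, following A.~Dufresnoy \cite{Duf}. They call $\Om$ $s$-H-convex if there are a $c>0$ and open pseudoconvex sets $\Omega_\eps$, $0<\eps\leq1$, with
\[
\{z\colon d(z,\Om)<c\eps^s\}\subseteq\Omega_\eps\subseteq\{z\colon d(z,\Om)<\eps\}.
\]
For such domains one can approximate the holomorphic functions of class $\mathcal{C}^k(\Om)$, provided $k$ exceeds a threshold $k_0(s,n)$. This fact motivates the paper \cite{SS} of L.~Simon and B.~Stens{\o}nes, who show that a Stein neighborhood basis does not imply $s$-H-convexity for $\mathcal{C}^{1,1}$ boundaries. The Mergelyan problem asks whether the threshold is needed at all.

The results known to us for functions of low regularity put conditions on the weakly pseudoconvex points. J.~E.~Forn{\ae}ss and A.~Nagel \cite{FN} and F.~Beatrous and R.~M.~Range \cite{BR} use a holomorphic vector field which is transversal to the boundary near these points; this covers real analytic boundaries in $\C^2$. S.~Cho \cite{Cho} assumes finite type together with estimates for $\db$ in the relevant norm. In $\C^3$, however, sup-norm estimates for $\db$ can fail, as N.~Sibony showed \cite{Si2}. By a recent example of Y.-H.~Du \cite{Du}, they can fail even for real analytic boundaries.

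We prove that for smooth domains in $\C^3$ every positive threshold works. We write $A^\alpha(\Omega)=\mathcal{C}^\alpha(\Om)\cap\mathcal{O}(\Omega)$.

\begin{theorem}\label{main}
Let $\Omega\subseteq\C^3$ be a bounded pseudoconvex domain with boundary of class $\mathcal{C}^\infty$, such that $\Om$ has a Stein neighborhood basis. Let $0<\beta<\alpha<1$ and $f\in A^\alpha(\Omega)$. Then:
\begin{enumerate}
\item $f$ is a limit in $\mathcal{C}^\beta(\Om)$ of functions in $A^\infty(\Omega)$.
\item If $\Om$ is $s$-H-convex for some $s\geq1$, then $f$ is a limit in $\mathcal{C}^\beta(\Om)$ of functions in $\mathcal{O}(\Om)$.
\item For every $p\in\Omega$ there are $f_1,f_2,f_3\in A^\beta(\Omega)$ with $f-f(p)=\sum(z_i-p_i)f_i$.
\end{enumerate}
\end{theorem}

In (2), the sets $\Omega_\eps$ are only needed along a sequence $\eps\to0$, so uniformly H-convex closures are covered as well. Part (3) solves Gleason's problem for the algebra $\bigcup_{\alpha>0}A^\alpha(\Omega)$. For that problem in the algebra of functions continuous up to the boundary, see \cite{FO}; a statement about domains with a Stein neighborhood basis is announced in \cite{Pa} and is not used here.

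Theorem \ref{main} does not settle the Mergelyan problem completely. Our estimates lose an arbitrarily small fraction of a derivative, so the endpoint $\alpha=0$ is not reached. We also do not treat dimensions $n\geq4$.

The plan of the paper is as follows. Section \ref{prelim} contains notation, two elementary lemmas and an informal account of the proof. In Section \ref{approx} we deduce Theorem \ref{main} from the existence of an almost holomorphic partition of unity. In Section \ref{partition} we obtain this partition from a $2$-convex weight, which is constructed in Section \ref{weight}. Three lemmas from that construction are proved in Section \ref{remaining}.

\section{Preliminaries}\label{prelim}

We fix $\Omega$ as in Theorem \ref{main}, a ball $\BB\supseteq\Om$ centered at $0$, and a smooth defining function $\rho$ such that $\rho_z=(\partial\rho/\partial z_j)_j$ has length $1$ on $M=b\Omega$. Near $M$ we set $\nu=\overline{\rho_z}/|\rho_z|^2$. Thus $\rho_z\cdot\nu=1$, where the dot denotes the bilinear product. We write $\Le u(v)$ for the Levi form of a function $u$ in direction $v$, and we use the Fubini--Study metric on $\PP^2$.

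\begin{notation}
A vector $v\in\C^3$ at a point of $M$ is \emph{null} if $\partial\rho(v)=0$ and $\Le\rho(v)=0$. We let $K\subseteq M$ be the compact set of points at which all complex tangent vectors are null. We set
\[
\gamma(z)=[\rho_z(z)]\in\PP^2,\qquad \Lambda=\{(z,\gamma(z))\colon z\in M\}\subseteq\C^3\times\PP^2,
\]
and let $\Lambda_0$ be the part of $\Lambda$ lying over the weakly pseudoconvex points.
\end{notation}

\begin{definition}
A smooth real function is \emph{$2$-convex} if, at each point, its Levi form is positive definite on some complex hyperplane.
\end{definition}

We write $\rmax$ for a regularized maximum \cite[I.5.18]{De}, as close to the maximum as needed. Its Levi form dominates a convex combination of the Levi forms of its arguments. Hence it is $2$-convex if, at each point, one argument is $2$-convex and all others are strictly plurisubharmonic. An argument may be defined only on a compact subset, provided it is strictly smaller than another argument at each boundary point of that subset.

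We shall use Bremermann's theorem in the following form \cite{Br,Si1}. If $u$ is continuous and plurisubharmonic on a pseudoconvex domain, then on compact subsets $u$ is a uniform limit of functions $\max_j d^{-1}\log|F_j|$, with $d\in\mathbb{N}$ and finitely many holomorphic $F_j$.

\begin{lemma}\label{gauss}
If $v$ is null, then $\db\gamma(\bar v)=0$ and $\partial\db\gamma(v,\bar v)=0$ in affine charts of $\PP^2$. The complex tangent vectors of $\Lambda$ are exactly the lifts of the null vectors. If a smooth function vanishes on $\Lambda$, then its Levi form vanishes on these vectors.
\end{lemma}

\begin{proof}
After a unitary change of coordinates, $\rho_z=(0,0,1)$ at the given point and $v=(1,0,0)$. Then $\rho_{a\bar1}=0$ there for $a=1,2$. So $\gamma_a=\rho_a/\rho_3$ satisfies
\[
(\gamma_a)_{\bar1}=0,\qquad(\gamma_a)_{1\bar1}=\rho_{a1\bar1}-\rho_{a1}\rho_{3\bar1}.
\]
The last expression is the $z_a$-derivative of $\Le\rho(1,0,-\gamma_1)$. It vanishes, because the restriction of this function to $M$ has a minimum at the point.

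Locally, $\Lambda$ is defined by $\rho$ and the functions $\xi_a-\gamma_a(z)$. A $(1,0)$-vector annihilates these functions and their conjugates exactly when it is the lift of a null vector. We have just seen that their Levi forms vanish on such a lift. The same then holds for the ideal they generate.
\end{proof}

In particular, $\Lambda\setminus\Lambda_0$ is totally real. Next, pseudoconvexity gives
\begin{equation}\label{psc}
\Le\rho(v)\geq-C\bigl(|\rho||v|^2+|\partial\rho(v)||v|\bigr)\quad\text{near }\Om.
\end{equation}
Hence we can fix $C_0$ such that, for all small $\delta>0$, the function
\[
u_\delta=\log\frac{\delta}{\delta-\rho}+C_0|z|^2
\]
is strictly plurisubharmonic on $\{\rho<\delta/2\}$. It is bounded above there and nonnegative on $\{\rho\geq0\}$, uniformly in $\delta$. As $\delta\to0$, it tends to $-\infty$ on compact subsets of $\Omega$.

\begin{lemma}\label{null}
Let $u$ be smooth near a compact set $S\subseteq M\times\PP^2$. Assume that $\Le u(v)>0$ on $S$ for all $v\neq0$ whose $\C^3$-component is null or zero. Then $S$ has a neighborhood, independent of $\delta$, on whose intersection with $\{\rho<\delta/2\}$ the function $u+u_\delta$ is strictly plurisubharmonic for all small $\delta$. The same holds without the factor $\PP^2$.
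\end{lemma}

\begin{proof}
Let $N(v)$ be the left side of \eqref{psc}, minus its right side, plus $|\partial\rho(v)|^2$. Then $N$ is continuous and nonnegative, and on $M$ it vanishes only on null vectors. By compactness, $\Le u+aN>0$ near $S$ for some $a>0$. If $C_0$ was chosen large enough, then $\Le u_\delta\geq N/(\delta-\rho)$ near $M$, which proves the lemma.
\end{proof}

We close this section with an \emph{informal} account of the proof.

To smooth a holomorphic function, we cut off its high frequencies. Near $z\in M$ these frequencies point in the direction $\gamma(z)$. So a cutoff almost preserves holomorphy if its symbol is almost holomorphic near $\Lambda$. Exactly holomorphic cutoff symbols exist over Stein open sets near $\Lambda$. We glue them by a partition of unity of size $e^{\theta T}$ whose $\db$ is of size $e^{-T}$. The error is then so small that J.~J.~Kohn's theorem removes it, and no sup-norm estimate for $\db$ is needed.

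The partition of unity comes from a division problem, and the obstruction to solving that problem is Hartogs extension from $\Lambda$ into $\Omega$. We exclude such extension, to the required accuracy, by a $2$-convex weight which is negative on $\Lambda_0$ and almost zero inside $\Omega$.

Away from $K$ there is at most one null direction, and the weight is explicit. Near $K$ we follow a complex hypersurface of high degree from the interior to the boundary. Pluripotential theory gives a factor close to $\sigma$ for reaching a given boundary box of thickness $\sigma$, and a second such factor for reaching it on the hypersurface. In $\C^3$, far fewer than $\sigma^{-2}$ boxes cover $K$, and this makes the construction work.

\section{Regarding Approximation and Division}\label{approx}

In this section we prove Theorem \ref{main}, assuming the following result.

\begin{proposition}\label{pou}
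Let $U$ be a neighborhood of $\Lambda$ in $\C^3\times\PP^2$ and let $\theta>0$. There are finitely many Stein open sets $W_j\subseteq U$ and, for all large $T$, functions $\varphi_j\in\mathcal{C}_0^\infty(W_j)$ with the following properties:
\begin{enumerate}
\item The supports lie in compact subsets of $W_j$ independent of $T$, and $\sum\varphi_j=1$ on a neighborhood of $\Lambda$ independent of $T$.
\item For each $m$ we have $\|\varphi_j\|_{\mathcal{C}^m}=O(e^{\theta T})$.
\item The form $\db\varphi_j$ and each of its derivatives is $O(e^{-T})$ on $\Lambda$.
\end{enumerate}
\end{proposition}

By Kohn's theorem \cite{Ko1,Ko2}, the $\db$-equation on $\Omega$ is solvable in every Sobolev space $W^m$ and in $\mathcal{C}^\infty(\Om)$. By the open mapping theorem there is a $k$ such that every closed $(0,1)$-form $\phi$, smooth on $\Om$, has a smooth primitive of $\mathcal{C}^1$-norm at most $C\|\phi\|_{\mathcal{C}^k}$. We fix such a $k\geq10$, set $J=2k+5$, and fix $0<\omega<(\alpha-\beta)/2$.

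We apply Proposition \ref{pou} with $\theta=\omega/(k+1)$ and $T=(k+1)\log(1/\eps)$, where $\eps>0$ is small. Thus $e^{\theta T}=\eps^{-\omega}$ and $e^{-T}=\eps^{k+1}$. We take $U$ so small that $\xi\cdot\nu(z)\neq0$ and $z\neq p$ for $(z,[\xi])\in U$. Constants in this section are independent of $\eps$.

\subsection*{A class of operators}
For $z$ near $M$ and $\zeta\in\C^3$, put
\[
\lambda=\zeta\cdot\nu(z),\qquad\zeta'=\zeta-\lambda\rho_z(z)\in\Pi_z:=\{\eta\colon\eta\cdot\nu(z)=0\}.
\]
Let $D'$ be the vector of constant coefficient operators obtained from $\zeta'$ by replacing $\zeta$ with the holomorphic gradient. Its components are derivatives in directions which are complex tangential at $z$.

A \emph{kernel of order $l$ and size $A$} is a homogeneous polynomial $\kappa(z,t;\cdot)$ of degree $l$ on $\Pi_z$, depending smoothly on $z$ and $t>0$, such that $\kappa$ and each of its derivatives in $z$ and $\log t$ is
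\[
O\bigl(A\,t^{l-1}(t/\eps+\eps/t)^{-N}\bigr)\quad\text{for every }N.
\]
For a small fixed $t_0$, its operator and its symbol are
\[
[\kappa]f(z)=\int_0^{t_0}\bigl(\kappa(z,t;D')f\bigr)(z-t\nu(z))\,dt,\qquad
\int_0^\infty\kappa(z,t;\zeta')e^{-t\lambda}\,dt.
\]
By the uniqueness of Laplace transforms, a sum of kernels is determined by its symbol on $\{\operatorname{Re}\lambda>0\}$.

For $z\in\Om$ near $M$, the domain $\Omega$ contains a polydisc centered at $z-t\nu(z)$, of radius $ct$ in the direction $\nu(z)$ and radius $c\sqrt t$ in the complex tangential directions. Cauchy's estimates show that $[\kappa]f$ is smooth up to $M$ and that
\begin{equation}\label{cauchy}
\|[\kappa]f\|_{\mathcal{C}^m}=O(A\,\eps^{l/2-m}).
\end{equation}
On half of this polydisc, $f$ oscillates by $O(t^{\alpha/2})$ and its gradient is $O(t^{\alpha-1})$. So for $l\geq1$ we also have
\begin{equation}\label{holder}
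|[\kappa]f|=O(A\,\eps^{\alpha}),\qquad|\nabla[\kappa]f|=O(A\,\eps^{\alpha-1}).
\end{equation}
The estimates \eqref{holder} hold for $l=0$ as well if $\int_0^\infty\kappa\,dt=0$, since $f(z-t\nu)-f(z)=O(t^\alpha)$.

\subsection*{The cutoff}
The $(0,1)$-form $(\xi\cdot\db\nu)/(\xi\cdot\nu)$ is closed on $U$. Since $W_j$ is Stein, it equals $\db h_j$ on $W_j$ for some smooth $h_j$. Then $\log\lambda-h_j(z,[\zeta])$ is holomorphic in $(z,\zeta)$.

Let $G(x)$ be $e^{-x^2}$ times a polynomial in $e^x$, chosen such that $\int_{\mathbb{R}}G(x)e^{mx}dx$ equals $1$ for $m=0$ and $0$ for $1\leq m\leq J$. Define
\[
\mathcal{K}_j=t^{-1}G\bigl(\log(t/\eps)+h_j\bigr),\qquad\mathcal{K}=\sum_j\varphi_j\mathcal{K}_j.
\]
By shifting the contour, the moments $\int_0^\infty\mathcal{K}_jt^mdt$ also equal $1$ for $m=0$ and $0$ for $1\leq m\leq J$. The same holds for $\mathcal{K}$ near $\Lambda$. The function
\[
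a_j=\int_0^\infty\mathcal{K}_je^{-t\lambda}dt=\int_{\mathbb{R}}G\bigl(x-\log(\eps\lambda)+h_j\bigr)\exp(-e^x)\,dx
\]
is holomorphic in $(z,\zeta)$. We put $a=\sum\varphi_ja_j$.

Write $[\zeta]=[\rho_z+\eta]$, where $\eta=\zeta'/\lambda\in\Pi_z$. By the \emph{$l$-th part} of a function we mean the terms of its Taylor series at $\eta=0$ which have degree $l$ in $\eta$ and do not contain $\bar\eta$. Let $\kappa_l$ be the $l$-fold primitive in $t$, starting from $0$, of the $l$-th part of $\mathcal{K}$. Because of the moment conditions, $\kappa_l$ is a kernel of order $l$ and size $\eps^{-\omega}$ for $l\leq J+1$. Its symbol is the $l$-th part of $a$, in the coordinates $(z,\lambda,\eta)$. We set
\[
P_\eps=\sum_{l<J}[\kappa_l].
\]

\begin{lemma}\label{symbol}
On $\{-2\sqrt\eps\leq\rho\leq0\}$ we have
\[
|P_\eps f-f|=O(\eps^{\alpha-\omega}),\quad|\nabla P_\eps f|=O(\eps^{\alpha-1-\omega}),\quad\|\db P_\eps f\|_{\mathcal{C}^k}=O(\eps).
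\]
Where in addition $\rho\leq-\sqrt\eps/2$, the derivatives of $P_\eps f-f$ of order $m\geq0$ are $O(\eps^{(J+1-m)/2-\omega})$.
\end{lemma}

\begin{proof}
The first two estimates follow as in \eqref{holder}, since $\int\kappa_0\,dt=1$.

For the last assertion, expand the derivatives of $f$ occurring in $[\kappa_l]f$ in powers of $t$ up to order $J-l$. By the moment conditions, the polynomial terms contribute $f(z)$ in total, up to $O(\eps^N)$ for all $N$. The remainders are $O(\eps^{J+1-\omega}|\rho|^{-J-1})$, and each derivative costs another factor $|\rho|^{-1}$.

It remains to estimate $\partial(P_\eps f)/\partial\bar z_i$. Differentiate under the integral sign, express the new derivatives of $f$ by $D'$ and $d/dt$, and integrate by parts in $t$. The boundary terms at $t_0$ are $O(\eps^N)$ with all derivatives. The rest has the form $\sum_l[\kappa_l']f$. The same computation with $e^{\zeta\cdot z}$ in place of $f$ and $t_0=\infty$ shows that $\sum\kappa_l'$ has as its symbol the $\bar z_i$-derivative of the symbol of $P_\eps$.

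Choose a local frame of $\Pi_z$. On functions holomorphic in $\zeta$, the derivative $\partial/\partial\bar z_i$ at fixed $\zeta$ is given in the coordinates $(z,\lambda,\eta)$ by
\[
X=\frac{\partial}{\partial\bar z_i}+c\,\lambda\frac{\partial}{\partial\lambda}+e\cdot\frac{\partial}{\partial\eta}.
\]
Here $c$ and $e$ are polynomials of degree at most two in $\eta$, with coefficients smooth in $z$. The field $X$ annihilates $z$ and $\zeta$, so it has type $(0,1)$, and
\[
Xa=\sum_j(X\varphi_j)\,a_j.
\]
Moreover, $X$ commutes with discarding the terms containing $\bar\eta$, and it lowers the degree in $\eta$ by at most one. So for $l\leq J-2$ the symbol of $\kappa_l'$ is the $l$-th part of $Xa$. That is, $\kappa_l'$ is the $l$-fold primitive of the $l$-th part of $\sum(X\varphi_j)\mathcal{K}_j$.

The moments of this sum vanish up to order $J$, because $\sum X\varphi_j=0$. By Proposition \ref{pou} and Taylor's formula, each derivative of $X\varphi_j$ is $O(\eps^{k+1})$ within distance $O(\sqrt\eps)$ of $\Lambda$. Hence $\kappa_l'$ has size $\eps^{k+1}$ for $l\leq J-2$.

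The remaining kernels have orders between $J-1$ and $J+1$. They have size $\eps^{-\omega}$, since $\lambda\,\partial/\partial\lambda$ corresponds to $-(d/dt)\circ t$, which preserves vanishing moments. Now \eqref{cauchy} gives the bound $O(\eps)$ in $\mathcal{C}^k$ for all terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\chi_\eps=\chi(\rho/\sqrt\eps)$, where $\chi$ is smooth, vanishes on $(-\infty,-1]$ and equals $1$ on $[-1/2,\infty)$. By Lemma \ref{symbol}, the function
\[
\tilde f_\eps=f+\chi_\eps(P_\eps f-f)
\]
is smooth on $\Om$, and $\|\db\tilde f_\eps\|_{\mathcal{C}^k}=O(\eps)$. Subtracting a primitive of $\mathcal{C}^1$-norm $O(\eps)$, we obtain $f_\eps\in A^\infty(\Omega)$ with
\[
\|f_\eps-f\|_{\mathcal{C}^0}=O(\eps^{\alpha-\omega}),\qquad\|f_\eps\|_{\mathcal{C}^1}=O(\eps^{\alpha-1-\omega}).
\]
By interpolation, $\|f_\eps-f_{2\eps}\|_{\mathcal{C}^\beta}=O(\eps^{\alpha-\beta-\omega})$. Summing over dyadic $\eps$ proves (1).

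For (2) we may therefore assume $f\in A^\infty(\Omega)$, and we use the argument of \cite{Duf}. Extend $f$ smoothly to $\C^3$. Then $\db f$ and its derivatives are $O(\eps^N)$ on $\Omega_\eps$ for every $N$. L.~H\"ormander's theorem \cite{H1} gives a primitive $u$ of $\db f$ on $\Omega_\eps$ with $L^2$-norm $O(\eps^N)$. Interior estimates on balls of radius $c\eps^s$ show that $u\to0$ in $\mathcal{C}^1(\Om)$. Since $f-u\in\mathcal{O}(\Om)$, this proves (2).

For (3) we may assume $f(p)=0$. On $W_j$ choose holomorphic functions $b_{ij}$ with $\sum_i(z_i-p_i)b_{ij}=1$, and put $b_i=\sum_j\varphi_jb_{ij}$. Form operators $Q_{i,\eps}$ in the same way as $P_\eps$, starting from $b_i(\mathcal{K}^\eps-\mathcal{K}^{2\eps})$ in place of $\mathcal{K}=\mathcal{K}^\eps$. Then
\[
\sum_i(z_i-p_i)Q_{i,\eps}=P_\eps-P_{2\eps}.
\]
All moments up to order $J$ now vanish. The proof of Lemma \ref{symbol} gives the same estimates, with $Q_{i,\eps}f$ in place of both $P_\eps f-f$ and $P_\eps f$, and with one more factor $\eps^{-\omega}$.

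Hence the sums $g_i=\sum_\eps\chi_\eps Q_{i,\eps}f$, taken over dyadic $\eps$ less than a small dyadic $\eps_0$, lie in $\mathcal{C}^\beta(\Om)$. They vanish near $p$, and $\db g_i\in\mathcal{C}^k(\Om)$. The remainder
\[
f-\sum_i(z_i-p_i)g_i=\tilde f_{\eps_0}+\sum_\eps(\chi_\eps-\chi_{2\eps})(P_{2\eps}f-f)
\]
lies in $\mathcal{C}^k(\Om)$ and equals $f$ near $p$. So it has the form $\sum(z_i-p_i)r_i$, with $r_i\in\mathcal{C}^k(\Om)$ holomorphic near $p$.

We now have $f=\sum(z_i-p_i)(g_i+r_i)$, where the forms $\db(g_i+r_i)$ are of class $\mathcal{C}^{k-1}$ and vanish near $p$. The usual Koszul complex correction \cite{H2} requires solving two $\db$-equations with data in $W^{k-2}$. By Kohn's theorem, it makes the coefficients holomorphic by adding functions in $W^{k-2}\subseteq\mathcal{C}^1(\Om)$.
\end{proof}

\section{Existence of an Almost Holomorphic Partition of Unity}\label{partition}

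In this section we deduce Proposition \ref{pou} from the following result. Let
\[
Y=\{(z,\xi)\in\C^3\times\C^3\colon|\xi|=1,\ (z,[\xi])\in\Lambda_0\}.
\]

\begin{proposition}\label{wt}
Let $\theta,\tau_0>0$ and $y\in\overline{\BB}$. There are a $2$-convex function $g\leq\theta$ near $\Om\times\{|\xi|\leq2\}$ and a smooth plurisubharmonic function $V\leq0$ on $2\BB$, such that
\[
g\leq-2\text{ on }Y,\qquad g(z,\xi)\geq V(z)-\theta\text{ if }\rho(z)\leq-\tau_0,\qquad V(y)\geq-\theta.
\]
\end{proposition}

The weight enters through a standard estimate of Andreotti--Grauert theory.

\begin{lemma}\label{ltwo}
Let $D\Subset\C^n$ be pseudoconvex with smooth boundary and let $g$ be $2$-convex near $\overline D$. For large $T$ and $q\geq2$, every closed $(0,q)$-form $\phi$ in $L^2(D)$ has a primitive $x$ with
\[
\int_D|x|^2e^{-2Tg}\leq\int_D|\phi|^2e^{-2Tg}.
\]
\end{lemma}

\begin{proof}
Let $c>0$ be a lower bound for the second smallest eigenvalue of $\Le g$. Choose a smooth positive function on $\mathbb{R}$ which equals $t$ for $t\geq c$ and is at least $2|t|$ for $t\leq0$. Applying it to the matrix of $\Le g$ gives a smooth Hermitian metric. In this metric, any sum of $q\geq2$ eigenvalues of $\Le g$ is at least $1/2$.

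H\"ormander's basic inequality for Hermitian metrics \cite[Section~3.1]{H1} therefore gives
\[
T\|\phi\|^2\leq C\bigl(\|\db\phi\|^2+\|\db^*\phi\|^2+\|\phi\|^2\bigr)
\]
on the common domain of $\db$ and $\db^*$, in the weighted norms, with $C$ independent of $T$. For large $T$ the lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pou}]
We may assume that $\theta$ is small. In this proof $C$ is independent of $\theta$, while the constants implicit in $O(\cdot)$ are only independent of $T$. It suffices to obtain the bounds $O(e^{C\theta T})$ and $O(e^{-T/4})$, and to do so for $T$ divisible by a fixed integer.

\emph{Step 1: the Stein sets.} We remove thin neighborhoods of hypersurfaces from a tube around $\Lambda$, in the spirit of J.~Duval and N.~Sibony \cite{DS}. Put
\[
\mathfrak{s}=\frac{|\xi\wedge\rho_z|^2}{|\xi|^2|\rho_z|^2},\qquad u=\log(\mathfrak{s}+\kappa)+4\mathfrak{s}+C|z|^2,
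\]
where $\kappa>0$. Fix $0<s_0\leq1/4$ with $S=\{z\in M,\ \mathfrak{s}\leq s_0\}\subseteq U$.

If $C$ is large, then $u$ satisfies the hypothesis of Lemma \ref{null} on $S$, for every $\kappa$. Indeed, by Lemma \ref{gauss} we may compute as if $\gamma$ were holomorphic. On $\PP^2\times\PP^2$, the Levi form of $\log(\mathfrak{s}+\kappa)$ is at least minus the product metric. In the $\xi$-directions, the Levi form of $4\mathfrak{s}$ is at least $4(1-2\mathfrak{s})\geq2$ times the metric. The term $C|z|^2$ absorbs what is left.

So, given $\kappa$, there is a $\tau>0$ such that for all small $\delta$ the set $\{-\tau\leq\rho<\delta/2,\ \mathfrak{s}\leq s_0\}$ lies in $U$ and $u+u_\delta$ is strictly plurisubharmonic on it. Since $\Om$ has a Stein neighborhood basis, Bremermann's theorem gives a pseudoconvex neighborhood $\Omega'\Subset\{\rho<\delta/2\}$ of $\Om$ and functions $F_j\in\mathcal{O}(\Omega')$ such that $w_j=d^{-1}\log|F_j|$ satisfy
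\[
\theta u_\delta-\theta\leq\max_jw_j\leq\theta u_\delta\quad\text{on }\Omega'.
\]
Define
\[
W_j=\bigl\{z\in\Omega',\ \rho>-\tau,\ \mathfrak{s}<s_0,\ u+u_\delta-2w_j/\theta<\log\kappa+3/\theta\bigr\}.
\]
This set contains $\Lambda\cap\{w_j\geq-1\}$. The function $u+u_\delta-2w_j/\theta$ is strictly plurisubharmonic off the zeros of $F_j$, equals $+\infty$ on them, and is at least $u-u_\delta$. Choosing first $\kappa$ and then $\delta$ small, we make it larger than $\log\kappa+3/\theta$ on $\{\mathfrak{s}=s_0\}$ and on $\{\rho=-\tau\}$. Then $W_j$ has a strictly plurisubharmonic exhaustion, so it is Stein.

Put $E_j=F_j^{T/d}$. Then $|E_j|\leq e^{C\theta T}$ on $\Omega'$. We fix $\tau_0>0$, independent of $T$, such that $\max_j|E_j|\geq e^{-C\theta T}$ on $\Omega'\cap\{\rho\geq-2\tau_0\}$.

\emph{Step 2: the division problem.} We construct functions $k_j$ on a fixed neighborhood of $Y$ such that
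\begin{equation}\label{div}
\sum k_jE_j=1,\qquad\|k_j\|_{L^2}=O(e^{C\theta T}),\qquad\|\db k_j\|_{L^2}=O(e^{-T}).
\end{equation}

Apply Proposition \ref{wt} at every $y\in\overline\BB$. By Bremermann's theorem and compactness, we get finitely many pairs $(g_i,V_i)$ and holomorphic functions $G_i$, depending on $T$, with
\[
|G_i|\leq e^{TV_i},\qquad\max_i|G_i|\geq e^{-3\theta T}\quad\text{on }\BB.
\]
H.~Skoda's division theorem \cite{Sk} solves $\sum A_iG_i=1$ holomorphically on $\BB$, with $L^2$-norms bounded by a fixed power of $\sup|G|^{-1}$. So $1$ is a sum of holomorphic functions $P_i=A_iG_i$ with $|P_i|=O(e^{T(V_i+C\theta)})$ near $\Om$. It suffices to solve \eqref{div} with one $P=P_i$ in place of $1$. Write $g=g_i$, and let $D$ be a sufficiently small smooth pseudoconvex neighborhood of $\Om\times\{|\xi|\leq2\}$.

We use the Koszul complex as in \cite{H2}. Consider $(0,q)$-forms with values in the exterior algebra on generators $e_j$, which anticommute with the differentials. Let $\iota$ be contraction with $(E_j)$, and let $\mathcal{D}=\iota-\db$, so that $\mathcal{D}^2=0$. On $\{\rho>-2\tau_0\}$ put
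\[
b=|E|^{-2}\sum\overline{E_j}e_j,\qquad B=b\wedge\sum_{q=0}^3(\db b)^q.
\]
Then $\mathcal{D}B=1$. Let $\chi(z)$ be a cutoff function supported in $\{\rho>-2\tau_0\}$ and equal to $1$ on $\{\rho\geq-\tau_0\}$. Then
\[
R=P-\mathcal{D}(\chi PB)=R_0+R_1+R_2+R_3
\]
is $\mathcal{D}$-closed and supported in $\{\rho\leq-\tau_0\}$. Here $R_q$ is a $(0,q)$-form of exterior degree $q$. Since $g\geq V_i-\theta$ on its support, the norm of $R$ in $L^2(D,e^{-2Tg})$ is $O(e^{C\theta T})$.

By Lemma \ref{ltwo} we solve $\db x_3=-R_3$ and then $\db x_2=-(R_2-\iota x_3)$, with weighted norms $O(e^{C\theta T})$. The element $x=\chi PB+x_2+x_3$ satisfies
\[
\mathcal{D}x=\chi P-R_1',\qquad R_1'=R_1-\iota x_2.
\]
Since $g\leq\theta$, the unweighted norm of $x$ is $O(e^{C\theta T})$. On the neighborhood $\{g<-3/2\}$ of $Y$, the unweighted norm of $R_1'$ is $O(e^{-T})$.

Now $\mathcal{D}x$ contains no forms of degree $\geq2$. Hence the component of $x$ of highest form degree is $\db$-closed, as long as this degree is positive. We remove it by adding $\mathcal{D}$ of a primitive, obtained from the unweighted $L^2$-estimate on $D$. After three such steps, $x$ has become $\sum k_je_j$, with functions $k_j$ of norm $O(e^{C\theta T})$. The equation for $\mathcal{D}x$ says that $\sum k_jE_j=\chi P$ and $\db x=R_1'$. This proves \eqref{div}.

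\emph{Step 3: the partition.} Cover $Y$ by finitely many small balls. On each of them, $k_j$ differs from a holomorphic function by $O(e^{-T})$ in $L^2$. Patch these holomorphic functions by a fixed smooth partition of unity, average over the rotations $\xi\mapsto e^{it}\xi$, and restrict to $|\xi|=1$. This gives smooth functions $\tilde k_j$ on a fixed neighborhood $N_0$ of $\Lambda_0$ in $\C^3\times\PP^2$. In every $\mathcal{C}^m$-norm they are $O(e^{C\theta T})$, while $\db\tilde k_j$ and $\sum\tilde k_jE_j-1$ are $O(e^{-T/2})$.

On $\{w_j\leq-1/2\}$, the function $E_j$ and its derivatives are $O(e^{-T/3})$. Multiply $\tilde k_jE_j$ by a fixed cutoff which equals $1$ for $w_j\geq-1/2$ and $0$ for $w_j\leq-1$, and divide the resulting functions by their sum. We obtain functions $\varphi_j'$ on $N_0$ with sum $1$ and with the required bounds.

The sets $W_j$ cover $\Lambda$. Choose a smooth partition of unity $\chi_0,\chi_j$ on $\Lambda$, subordinate to $N_0,W_j$, with $\chi_0=1$ near $\Lambda_0$. Since $\Lambda\setminus\Lambda_0$ is totally real, these functions have extensions, still subordinate to the same sets, whose $\db$ vanishes to infinite order on $\Lambda$ (cf.\ \cite{HW}). After division by their sum, they add up to $1$ near $\Lambda$. The functions $\varphi_j=\chi_0\varphi_j'+\chi_j$, cut off outside a small fixed neighborhood of $\Lambda$, have all the required properties.
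\end{proof}

\section{Existence of a $2$-Convex Weight}\label{weight}

In this section we prove Proposition \ref{wt}. We need three lemmas, whose proofs are given in Section \ref{remaining}. The first one separates $K$ from the rest of the boundary.

\begin{lemma}\label{polar}
Let $S\subseteq M\setminus K$ be compact and let $\theta>0$. There is a smooth strictly plurisubharmonic function $\psi$ near $\Om$ with $\psi\leq\theta$ on $\Om$, $\psi\geq-\theta$ on $S$, and $\psi\leq-4$ on $K$.
\end{lemma}

The second one is the central step. It separates $K$ locally from the interior of $\Omega$. In general no plurisubharmonic function can do this, since $K$ may contain an open subset of $M$.

\begin{lemma}\label{level}
Every point of $M$ is the center of an open ball $B$ with the following property. For all $\theta,\tau>0$ and $y\in\overline\BB$ there are a smooth function $b\leq0$ near $\overline B\cap\Om$ and a smooth plurisubharmonic function $V\leq0$ on $2\BB$, such that:
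\begin{enumerate}
\item At each point, $\Le b\geq0$ on some complex hyperplane, and $b$ is plurisubharmonic near $\overline B\cap\{\rho\leq-\tau\}$.
\item $b\leq-1$ on $K\cap\overline B$.
\item $V\leq b+\theta$ on $\overline B\cap\{\rho\leq-\tau\}$, and $V(y)\geq-\theta$.
\end{enumerate}
\end{lemma}

The third one deals with the points which have exactly one null direction.

\begin{lemma}\label{rankone}
Let $O\subseteq\C^3$ and $U\subseteq\C^3\times\PP^2$ be open neighborhoods of $K$ and $\Lambda$. There are a constant $C$ and a continuous function $F\colon(\C^3\setminus O)\times\PP^2\to[-\infty,0]$, vanishing outside a compact subset of $U$, with the following properties. It equals $-\infty$ on $\Lambda_0$. At every other point it is smooth, and $\Le F(v)\geq-C|v|^2$ on some complex hyperplane.
\end{lemma}

We first combine the local functions of Lemma \ref{level}. Since $2$-convexity is preserved neither by sums nor by maxima, we use them one after another, at rapidly decreasing distances from $M$.

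\begin{lemma}\label{base}
Let $\theta,\tau_0>0$ be small and let $y\in\overline\BB$. There are a $2$-convex function $g_1$ near $\Om$, strictly plurisubharmonic near $M$, and a smooth plurisubharmonic function $V\leq0$ on $2\BB$, such that
\[
g_1\leq8\theta,\qquad g_1<-3\text{ on }K,\qquad g_1\geq V\text{ on }\{\rho\leq-\tau_0\},\qquad V(y)\geq-\theta.
\]
\end{lemma}

\begin{proof}
Choose a partition of unity $\chi_0,\dots,\chi_{m-1}$ near $\Om$, each member of which is supported either in a ball $B_k$ as in Lemma \ref{level} or in $\Omega$. Decreasing $\tau_0$, we may assume that the members of the second kind vanish on $\{\rho\geq-\tau_0\}$. Extend the numbering periodically.

For a large integer $N$, put $n=4Nm$ and $\eps=\theta/n$, and define
\[
\ell_0=C|z|^2/N,\qquad\ell_{k+1}=\ell_k-\chi_k/N+3\eps\quad(0\leq k<n).
\]
If $C$ is large, independently of $N$, then all $\ell_k$ are strictly plurisubharmonic near $\Om$. Take $N$ so large that $\ell_0\leq\theta$. Then $\ell_k\leq4\theta$ and $\ell_n\leq4\theta-4$.

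We choose $b_k,V_k,\psi_k$ and $\tau_{k+1}$ recursively. If $\chi_k$ is of the second kind, put $V_k=0$ and $\tau_{k+1}=\tau_k/3$, and omit $b_k$ and $\psi_k$. Otherwise let $b_k,V_k$ be given by Lemma \ref{level} for $B_k$, $\eps$, $\tau_k$ and $y$. Apply Lemma \ref{polar} to $M\cap\overline{B_k}\cap\{b_k\geq-1/2\}$ and add $6\theta$ to the result. This gives a function $\psi_k$ with
\begin{equation}\label{dom}
\ell_k+2\eps+b_k<\max(\ell_{k+1},\psi_k)
\end{equation}
on $M\cap\overline{B_k}$. Choose $\tau_{k+1}<\tau_k/2$ such that \eqref{dom} holds on $\overline{B_k}\cap\{-2\tau_{k+1}\leq\rho\leq0\}$.

Let $g_1$ be the regularized maximum of $\ell_n$, of all $\psi_k$, and of the functions
\begin{align*}
A_k&=\ell_k+\textstyle\sum_{j\geq k}V_j&&\text{on }\{\rho\leq-\tau_k\},\\
A_k'&=\ell_k+2\eps+b_k+\textstyle\sum_{j>k}V_j&&\text{on }\overline{B_k}\cap\{\rho\leq-2\tau_{k+1}\}
\end{align*}
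for $k<n$. Write $A_n=\ell_n$. The required inequalities at the boundaries hold:
\begin{itemize}
\item On $\{\rho=-\tau_k\}$ we have $A_k<A_k'$ inside $B_k$, by Lemma \ref{level}(3), and $A_k<A_{k+1}$ where $\chi_k=0$.
\item On the boundary of $B_k$ we have $A_k'<A_{k+1}$.
\item On $\{\rho=-2\tau_{k+1}\}$ we have $A_k'<\max(A_{k+1},\psi_k)$, by \eqref{dom}.
\end{itemize}
So $g_1$ is smooth near $\Om$.

All arguments are strictly plurisubharmonic, except that $A_k'$ is only $2$-convex on $\{-\tau_k<\rho\leq-2\tau_{k+1}\}$. These layers are pairwise disjoint and do not meet $M$. Hence $g_1$ is $2$-convex, and strictly plurisubharmonic near $M$. On $K$ only $\ell_n$ and the $\psi_k$ occur, so $g_1<-3$ there. Finally $g_1\geq A_0$ on $\{\rho\leq-\tau_0\}$, so we can take $V=\sum V_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wt}]
It suffices to prove the statement for small $\theta$ and $\tau_0$, with a fixed multiple of $\theta$ in place of $\theta$. Take $g_1$ and $V$ from Lemma \ref{base}. Let $O$ be a neighborhood of $K$ with $g_1<-3$ on $\overline O$. Choose a neighborhood $U$ of $\Lambda$ on which
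\[
\rho>-\tau_0,\qquad\xi\cdot\nu\neq0,\qquad|\nu|\leq2,\qquad\Le g_1(v)\geq c|v|^2
\]
for some $c>0$. Take $F$ from Lemma \ref{rankone}. We have to lift $F$ from $\PP^2$ to $\C^3$ and switch it off near $\xi=0$.

Let $0<\eps\ll\eps_1\ll1$, define $r>0$ by $\eps_1\log r^2=-3$, and put
\[
x=\frac{\eps_1}{\eps}\log\frac{|\xi\cdot\nu(z)|^2}{r^2},\qquad
H=\eps\,\chi(x)\rmax\bigl(F(z,[\xi]),-2-x\bigr).
\]
Here $\chi$ is a fixed cutoff with $\chi=0$ for $x\leq0$ and $\chi=1$ for $x\geq1$. The regularized maximum is fixed as well, and equals the maximum when its arguments differ by at least $1$. Extended by zero, $H$ is smooth and nonpositive on $(\C^3\setminus O)\times\C^3$. For $z\notin O$ set
\[
g_2=g_1+H+\theta\eps_1\log(|\xi|^2+r^2)+\theta|\xi|^2.
\]

We claim that $g_2$ is $2$-convex. This is clear off the support of $H$. On the support, let $(v_z,v_\xi)$ denote the image of $v\in\C^6$ in the tangent space of $\C^3\times\PP^2$. The function $\log|\xi\cdot\nu|^2$ is pluriharmonic in $\xi$, and its Levi form is $O(|v_z|^2+|v_z||v_\xi|)$. It follows that on some hyperplane
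\begin{equation}\label{LH}
\Le H(v)\geq-C\eps\bigl(|v_z|^2+|v_\xi|^2\bigr)-C\eps_1\bigl(|v_z|^2+|v_z||v_\xi|\bigr),
\end{equation}
with $C$ independent of $\eps$ and $\eps_1$. Indeed, for $x\geq1$ we take the preimage of the hyperplane from Lemma \ref{rankone}, or any hyperplane if $F=-\infty$. For $0\leq x\leq1$, the function $H/\eps$ is a fixed smooth function of $(z,[\xi],x)$, and we take the kernel of $\partial x$.

Since $|\xi|\geq r/2$ on the support of $H$, the other terms of $g_2$ contribute at least
\[
c|v_z|^2+\tfrac15\theta\eps_1|v_\xi|^2+\theta|d\xi(v)|^2.
\]
This dominates \eqref{LH} if first $\eps_1$ and then $\eps$ is chosen small, and the claim follows.

Let $g$ be the regularized maximum of $g_2$ and $\theta(|z|^2+|\xi|^2)-5/2$. The second function is the larger one over the boundary of $O$, so $g$ is smooth and $2$-convex. At points of $Y$ with $z\notin O$ we have $F=-\infty$ and $x=3/\eps$, hence $H\leq-3$. Thus $g\leq-2$ on $Y$. Where $\rho\leq-\tau_0$ we have $H=0$, so $g\geq g_1-3\theta\geq V-3\theta$.
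\end{proof}

\section{Remaining Proofs}\label{remaining}

We begin with Lemma \ref{polar}. It rests on the fact that the logarithm of the trace of the Levi form is subharmonic in null directions, up to a bounded error. For Monge--Amp\`ere foliations a related fact is due to E.~Bedford and D.~Burns \cite{BB}.

\begin{proof}[Proof of Lemma \ref{polar}]
Locally we may assume $\rho_3\neq0$. For $a,b\in\{1,2\}$, the fields
\[
L_a=\partial_a-(\rho_a/\rho_3)\partial_3,\qquad Z=\rho_3^{-1}\partial_3-\overline{\rho_3}^{\,-1}\overline{\partial}_3
\]
are tangent to $M$ and satisfy
\[
[L_1,L_2]=0,\qquad[L_a,\overline L_b]=H_{ab}Z,\qquad[L_a,Z]=c_aZ.
\]
Here $(H_{ab})$ is the Levi matrix and the $c_a$ are smooth. Put $\nabla_a=L_a+c_a$. The Jacobi identity and conjugation give
\[
\nabla_cH_{ab}=\nabla_aH_{cb},\qquad\overline\nabla_cH_{ab}=\overline\nabla_bH_{ac}.
\]
Moreover, $[\nabla_a,\overline\nabla_b]$ is $H_{ab}Z$ plus a multiplication operator. These relations and the trace $t=H_{11}+H_{22}$ are preserved by constant unitary changes of the frame.

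So assume that $L_1$ is null at a given point. There $H_{11}=H_{12}=0$, and $H_{11}|_M$ has a minimum. At this point we get
\begin{align*}
\nabla_1t&=\textstyle\sum_b\nabla_bH_{1b}=L_2H_{12},\\
\overline\nabla_1\nabla_1t&=\textstyle\sum_b\nabla_b\overline\nabla_1H_{1b}=\sum_b\nabla_b\overline\nabla_bH_{11}\geq L_2\overline L_2H_{11}.
\end{align*}
The determinant $H_{11}H_{22}-|H_{12}|^2$ also has a minimum there. Applying $L_2\overline L_2$ to it yields $t\,L_2\overline L_2H_{11}\geq|L_2H_{12}|^2$. Thus $t\,\overline\nabla_1\nabla_1t\geq|\nabla_1t|^2$. On expanding, the terms containing both $c_1$ and a derivative of $t$ cancel, and we are left with
\[
t\,\overline L_1L_1t-|L_1t|^2\geq-Ct^2.
\]
Since $L_1$ is null, $\overline L_1L_1t=\Le t(L_1)$ for any extension of $t$. Hence
\begin{equation}\label{logt}
\Le\log(t+\kappa)(v)\geq-C|v|^2\quad\text{for null }v,
\end{equation}
with $C$ independent of $\kappa>0$. At points where $t=0$, this follows directly from the fact that $t|_M$ has a minimum.

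The traces in finitely many charts are comparable on the overlaps. Add to each local function $\log(t+\kappa)$ a fixed smooth function which is sufficiently negative near the edge of its chart, and take the regularized maximum. This gives a smooth function $u^\kappa$ near $M$ which satisfies \eqref{logt} and which differs on $M$ from the local functions by a quantity bounded independently of $\kappa$.

By Lemma \ref{null}, the function $\eps(u^\kappa+C|z|^2+u_\delta)$ is strictly plurisubharmonic on a collar $\{-\tau\leq\rho<\delta/2\}$, where $\tau$ depends on $\kappa$ but not on $\delta$. Choose $\eps$ so small that it is at least $-\theta$ on $S$ and, if the collar is thin enough, at most $\theta/2$ everywhere, for all small $\kappa$ and $\delta$. Next choose $\kappa$ such that it is less than $-6$ on $K$. Then choose $\delta$ such that it is less than $-6$ on $\{\rho=-\tau\}$. Its regularized maximum with $\eps|z|^2-5$ is the desired function.
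\end{proof}

For Lemma \ref{level} we need to count the boxes covering $K$. Let $\Delta$ be the unit polydisc in $\C^3$.

\begin{lemma}\label{boxes}
For small $\sigma>0$ there are $O(\sigma^{-2+1/24})$ injective holomorphic maps $\Phi_i\colon3\Delta\to\{|\rho|\leq C\sigma\}$, with images of diameter $O(\sigma^{1/5})$, such that the sets $\Phi_i(\Delta)$ cover the $\sigma^2$-neighborhood of $K$.
\end{lemma}

\begin{proof}
Let $t\geq0$ be the Euclidean trace of the Levi form on $M$. Both $t$ and $dt$ vanish on $K$. For $q\in K$ let $\kappa(q)$ be the norm of the Hessian of $t|_M$ at $q$.

By the usual successive elimination of terms, there are polynomial coordinates centered at $q$, with uniformly bounded coefficients, in which $M$ is a graph $\operatorname{Re}w=\phi(z_1,z_2,\operatorname{Im}w)$ and every monomial of degree $\leq4$ in the Taylor series of $\phi$ is divisible by some $z_a\bar z_b$. To lowest order, the Levi matrix is a constant multiple of $(\phi_{a\bar b})$. At distance $r$ from $q$, the Levi matrix is $O(\kappa(q)r^2+r^3)$. Hence the terms of degree $2$ and $3$ of $\phi$ vanish, and those of degree $4$ have coefficients $O(\kappa(q))$. So $|\phi|\leq C(\kappa(q)r^4+r^5)$ within distance $O(r)$ of $q$.

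Suppose that $\kappa(q)r^4+r^5=O(\sigma)$ and $r\geq\sigma$. Then the $\sigma^2$-neighborhood of $M\cap B(q,r)$ is covered by $O(r/\sigma)$ coordinate polydiscs of radii $(Cr,Cr,C\sigma)$, centered on the imaginary $w$-axis. Their triples lie in $\{|\rho|\leq C\sigma\}$.

Cover $K$ by $O(r^{-5})$ balls $B(q,r)$, where $q\in K$ and $r=\sigma^{5/24}$. If $\kappa(q)\leq\sigma^{1/6}$, the preceding paragraph applies. These balls need $O(r^{-4}/\sigma)=O(\sigma^{-2+1/6})$ polydiscs in total.

If $\kappa(q)>\sigma^{1/6}$, then the equation $dt=0$ confines $K\cap B(q,r)$ to a slab in $M$ of width $O(r^2/\kappa(q))=O(r')$, where $r'=\sigma^{1/4}$. So this set is covered by $O((r/r')^4)$ balls of radius $r'$ centered on $K$. Each of them needs $O(r'/\sigma)$ polydiscs, since $\kappa$ is bounded. The total number is
\[
O\bigl(r^{-5}(r/r')^4\,r'/\sigma\bigr)=O(\sigma^{-2+1/24}).\qedhere
\]
\end{proof}

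We use the following facts about the relative capacity $\capa(E,D)$; see \cite{BT} and \cite[III.3]{De}.
\begin{itemize}
\item It is biholomorphically invariant, subadditive in $E$ and decreasing in $D$.
\item If $D'\Subset D$ and $w$ is plurisubharmonic on $D$, then the Chern--Levine--Nirenberg inequality gives
\begin{equation}\label{cln}
\capa(D'\cap\{w<-c\},D)\leq C_{D',D}\,\|w\|_{L^1(D)}/c.
\end{equation}
\item If $D$ is hyperconvex and $E\Subset D$ is open, then the relative extremal function $v\colon D\to[-1,0]$ of $E$ is plurisubharmonic, equals $-1$ on $E$ and tends to $0$ at $bD$. The measure $(dd^cv)^3$ is carried by $\overline E$ and has mass $\capa(E,D)$.
\end{itemize}
Finally, for this $v$ and any bounded plurisubharmonic $u\leq0$ on $D$, Z.~B{\l}ocki's inequality \cite{Bl} states that
\begin{equation}\label{blocki}
\int_D|v|^3(dd^cu)^3\leq6\|u\|_\infty^2\int_D|u|\,(dd^cv)^3.
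\end{equation}

\begin{proof}[Proof of Lemma \ref{level}]
Let $q\in M$ and $\mu=99/100$. As in \cite{DF2}, inequality \eqref{psc} shows that
\[
u=-\bigl(-\rho\,e^{-C|z-q|^2}\bigr)^\mu
\]
is strictly plurisubharmonic on $\Omega\cap3B$, if $C$ is large and $B$ is a small ball centered at $q$. Here $3B$ is the concentric ball of triple radius. We also take $B$ so small that $\nu(q)$ is transversal to the level sets of $\rho$ in $4B$.

Put $S=\overline B\cap\{\rho\leq-\tau\}$ and fix open sets $S\subseteq S'\Subset S''\Subset\Omega\cap3B$. Below, $\sigma$ tends to $0$ and all constants are independent of $\sigma$. Keep those maps $\Phi_i$ from Lemma \ref{boxes} whose images meet $2B$. For a large constant $A$ let
\[
D=(\Omega\cap3B)+A\sigma\nu(q),\qquad u^\sigma(z)=u(z-A\sigma\nu(q)).
\]
The domain $D$ is hyperconvex. It contains the sets $\Phi_i(3\Delta)$ and the $\sigma^2$-neighborhood of $\overline B\cap\Om$ as relatively compact subsets, and
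\begin{equation}\label{small}
|u^\sigma|\leq C\sigma^\mu\quad\text{on }\Phi_i(3\Delta).
\end{equation}
On $S''$ we have $u^\sigma\leq-2c$ and $\Le u^\sigma(v)\geq c|v|^2$, for some $c>0$.

On a pseudoconvex domain, the functions $d^{-1}\log|f|$, with $f$ holomorphic and $d\in\mathbb{N}$, are $L^1_{\mathrm{loc}}$-dense among the plurisubharmonic functions \cite[Theorem~4.2.13]{H3}. Choose such a function $w$ very close to $u^\sigma$. By Hartogs' lemma and \eqref{small}, we can achieve
\[
w<-c\text{ on }S'',\qquad\|w\circ\Phi_i\|_{L^1(2\Delta)}\leq C\sigma^\mu\text{ for all }i.
\]
Let $E=\bigcup_i\Phi_i(\Delta)\cap\{w<-c/3\}$. Applying \eqref{cln} in each box, we get
\[
\capa(E,D)\leq C\sigma^{\mu-2+1/24}.
\]
Let $v$ be the relative extremal function of $E$ in $D$. We apply \eqref{blocki} to $u^\sigma$ and use \eqref{small} a second time:
\[
\int_{S''}|v|^3\leq C\sigma^{2\mu-2+1/24}\leq C\sigma^{1/50}.
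\]

Now let $V_0$ be the relative extremal function of $E'=S'\cap\{v<-\theta/2\}$ in $4\BB$. By \eqref{cln}, the capacity of $E'$ is $O(\sigma^{1/150})$. Applying \eqref{blocki} to a quadratic defining function of $4\BB$ gives $\|V_0\|_{L^3}=O(\sigma^{1/450})$. The supremum of $V_0$ over $B(y,r)$ is a nonpositive convex function of $\log r$, so
\[
\sup_{B(y,\sigma^2)}V_0\geq-C\sigma^{1/450}\log(1/\sigma).
\]
We fix $\sigma$ so small that $V_0(y+a)\geq-\theta$ for some $a$ with $|a|<\sigma^2$.

The set $((K\cap\overline B)+a)\cap\{w\leq-c/2\}$ is a compact subset of $E$. Let $\tilde v\geq v$ be a regularization by convolution which equals $-1$ on this set. Then $(S+a)\cap\{\tilde v\leq-\theta\}$ is a compact subset of $E'$. Let $\tilde V\geq V_0$ be a regularization which equals $-1$ on it. Choose a smooth function $G\leq0$ with $G=0$ on $[-\infty,-c]$ and $G=-1$ on $[-c/2,\infty)$, and set
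\[
b(z)=\tilde v(z+a)+G(w(z+a)),\qquad V(z)=\tilde V(z+a).
\]
The function $G\circ w$ vanishes near the zeros of $f$ and on $S''$. Off the zeros of $f$, the function $w$ is pluriharmonic, so the Levi form of $G\circ w$ vanishes on the kernel of $\partial w$. This proves (1). Properties (2) and (3) follow from the choice of $\tilde v$ and $\tilde V$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rankone}]
Choose finitely many smooth real functions $y_i$ near $\Lambda$ which vanish on $\Lambda$ and whose differentials span its conormal bundle. We work in a small neighborhood of the compact set $\Lambda_1=\Lambda_0\setminus(O\times\PP^2)$.

By Lemma \ref{gauss}, the Hermitian form $\sum|\partial y_i(v)|^2$ has a one-dimensional kernel on $\Lambda_1$. So nearby its smallest eigenvalue is simple, and the others are at least some $c>0$. Let $e$ be a unit eigenvector for the smallest one, and let $v'$ denote the component of $v$ orthogonal to $e$. The functions
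\[
Q=\sum y_i^2,\qquad h=\sum\bigl(|\partial y_i(e)|^2+|\Le y_i(e)|^2\bigr)
\]
are smooth, and $|dQ|^2\leq CQ$, $|dh|^2\leq Ch$. By Lemma \ref{gauss}, their common zero set is $\Lambda_0$, and we may assume $h<1/2$. Since $|\Le y_i(v)|\leq\sqrt h\,|v|^2+C|v||v'|$, we have
\begin{equation}\label{LQ}
\Le Q(v)\geq c|v'|^2-C\bigl(Q+\sqrt{Qh}\bigr)|v|^2.
\end{equation}

For a large constant $a$ put
\[
A=\log(a^2Q),\qquad B=\log(h+aQ).
\]
Below, $C$ is independent of $a$, while $C_a$ is not. Where $a^2Q\geq h/2$, inequality \eqref{LQ} gives
\begin{equation}\label{LA}
\Le A(v)\geq c|v'|^2/Q-|\partial A(v)|^2-C_a|v|^2.
\end{equation}
Where $a^2Q\leq2h$, we have $|\partial B|^2\leq C/h$ and $|\Le B|\leq C_a/h$. There, for $v\perp e$ and large $a$,
\begin{equation}\label{LB}
\Le B(v)\geq\Bigl(\frac{ac/2-C}{2h}-\frac Ch\Bigr)|v|^2\geq0.
\end{equation}

Let $m$ be the smooth convex function which vanishes on $(-\infty,-1]$ and whose second derivative is a fixed even function of integral $1$, supported in $[-1,1]$ and increasing on $[-1,0]$. Then $m(x)=x$ for $x\geq1$, and $m''\geq\min(m',1-m')$. Define
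\[
F_0=B+h\,m(x),\qquad x=(A-B)/h.
\]
We have $F_0=B$ where $a^2Q\leq h/2$ and $F_0=A$ where $a^2Q\geq2h$. So $F_0$ extends smoothly to the complement of $\Lambda_0$ and tends to $-\infty$ at $\Lambda_0$. In these two regions the desired estimate holds, by \eqref{LB} on $e^\perp$ and by \eqref{LA} on $\ker\partial A$.

In the region between them, write $p=m'(x)$. Then
\[
\Le F_0=p\,\Le A+(1-p)\Le B+\frac{m''}{h}\,|\partial A-\partial B-x\,\partial h|^2+(m-xm')\Le h,
\]
and the last term is bounded. If $1-p\leq2h$, then the second term is bounded too, and \eqref{LA} gives $\Le F_0(v)\geq-C_a|v|^2$ on $\ker\partial A$.

If $1-p\geq2h$, then $m''/h\geq2p$, and we may assume $|x|\leq1$. For unit vectors $v\perp e$, inequalities \eqref{LA} and \eqref{LB} give
\[
\Le F_0(v)\geq p\Bigl(\frac cQ-2|\partial B+x\,\partial h|^2\Bigr)-C_a\geq p\,\frac{ca^2/2-C}{h}-C_a\geq-C_a,
\]
provided $a$ is large. Multiplying $F_0$ by a cutoff function which equals $1$ near $\Lambda_1$ and has sufficiently small support, we obtain $F$.
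\end{proof}

\begin{thebibliography}{99}
\bibitem{BR} F.~Beatrous and R.~M.~Range, \emph{On holomorphic approximation in weakly pseudoconvex domains}, Pacific J. Math. 89 (1980).
\bibitem{BB} E.~Bedford and D.~Burns, \emph{Holomorphic mapping of annuli in $\C^n$ and the associated extremal function}, Ann. Scuola Norm. Sup. Pisa 6 (1979).
\bibitem{BT} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).
\bibitem{Bl} Z.~B{\l}ocki, \emph{Estimates for the complex Monge--Amp\`ere operator}, Bull. Polish Acad. Sci. Math. 41 (1993).
\bibitem{Br} H.~J.~Bremermann, \emph{On the conjecture of the equivalence of the plurisubharmonic functions and the Hartogs functions}, Math. Ann. 131 (1956).
\bibitem{CC} J.~Chaumat and A.-M.~Chollet, \emph{Noyaux pour r\'esoudre l'\'equation $\db$ dans des classes ultradiff\'erentiables sur des compacts irr\'eguliers de $\C^n$}, Math. Notes 38, Princeton Univ. Press, 1993.
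\bibitem{Cho} S.~Cho, \emph{On the Mergelyan approximation property on pseudoconvex domains in $\C^n$}, Proc. Amer. Math. Soc. 126 (1998).
\bibitem{De} J.-P.~Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.
\bibitem{DF1} K.~Diederich and J.~E.~Forn{\ae}ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. 225 (1977).
\bibitem{DF2} K.~Diederich and J.~E.~Forn{\ae}ss, \emph{Pseudoconvex domains: bounded strictly plurisubharmonic exhaustion functions}, Invent. Math. 39 (1977).
\bibitem{Du} Y.-H.~Du, \emph{Failure of bounded $\db$-solvability on pseudoconvex domains of finite type}, arXiv:2611.03127.
\bibitem{Duf} A.~Dufresnoy, \emph{Sur l'op\'erateur $d''$ et les fonctions diff\'erentiables au sens de Whitney}, Ann. Inst. Fourier 29 (1979).
\bibitem{DS} J.~Duval and N.~Sibony, \emph{Polynomial convexity, rational convexity, and currents}, Duke Math. J. 79 (1995).
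\bibitem{FFW} J.~E.~Forn{\ae}ss, F.~Forstneri\v{c} and E.~F.~Wold, \emph{Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and Mergelyan}, arXiv:1802.03924.
\bibitem{FN} J.~E.~Forn{\ae}ss and A.~Nagel, \emph{The Mergelyan property for weakly pseudoconvex domains}, Manuscripta Math. 22 (1977).
\bibitem{FO} J.~E.~Forn{\ae}ss and N.~{\O}vrelid, \emph{Finitely generated ideals in $A(\Omega)$}, Ann. Inst. Fourier 33 (1983).
\bibitem{H1} L.~H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\db$ operator}, Acta Math. 113 (1965).
\bibitem{H2} L.~H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. 73 (1967).
\bibitem{H3} L.~H\"ormander, \emph{Notions of Convexity}, Birkh\"auser, 1994.
\bibitem{HW} L.~H\"ormander and J.~Wermer, \emph{Uniform approximation on compact sets in $\C^n$}, Math. Scand. 23 (1968).
\bibitem{Ko1} J.~J.~Kohn, \emph{Global regularity for $\db$ on weakly pseudo-convex manifolds}, Trans. Amer. Math. Soc. 181 (1973).
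\bibitem{Ko2} J.~J.~Kohn, \emph{Methods of partial differential equations in complex analysis}, Proc. Sympos. Pure Math. 30, Part 1 (1977).
\bibitem{Le} N.~Levenberg, \emph{Approximation in $\C^N$}, arXiv:math/0611249.
\bibitem{Pa} S.~R.~Patel, \emph{The functional analytic approach establishes the Corona theorem in the theory of SCV}, arXiv:2610.39425.
\bibitem{Si1} N.~Sibony, \emph{Prolongement des fonctions holomorphes born\'ees et m\'etrique de Carath\'eodory}, Invent. Math. 29 (1975).
\bibitem{Si2} N.~Sibony, \emph{Un exemple de domaine pseudoconvexe r\'egulier o\`u l'\'equation $\db u=f$ n'admet pas de solution born\'ee pour $f$ born\'ee}, Invent. Math. 62 (1980).
\bibitem{SS} L.~Simon and B.~Stens{\o}nes, \emph{An example on $s$-H-convexity in $\C^2$}, arXiv preprint, 2018.
\bibitem{Sk} H.~Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972).
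\end{thebibliography}

\end{document}
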